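\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\title{A short proof of the universality of the nodal length\\ of bivariate random trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(a_{k,l})_{k,l\ge1}$ be i.i.d.\ real random variables with mean zero and variance one. Angst, Pham and Poly proved that the expected length of the nodal set of
\[
f_n(x,y)=\sum_{1\le k,l\le n}a_{k,l}\cos(kx)\cos(ly)
\]
in $[0,\pi]^2$ is equivalent to $\pi^2n/(2\sqrt3)$. We give a short proof under the same hypotheses, in which the only limit theorem is the central limit theorem for the values of $f_n$ at two points. Quantitative small ball estimates are replaced by an elementary inequality between the number of zeros of a function and its changes of sign, obtained by treating the zeros as customers in a queue.
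\end{abstract}

\tableofcontents

\section{Introduction}

A sum of many independent oscillating terms looks Gaussian at the scale of its wavelength, so the mean size of its zero set should not depend, to first order, on the law of the terms. The difficulty in proving such a universality statement is well identified: convergence in distribution ignores rare events, and a rare event might carry a large number of zeros.

\medskip

For nodal lengths, this difficulty was overcome by Angst, Pham and Poly \cite{APP}. They establish a functional limit theorem, the non-degeneracy of the limit field and the continuity of the nodal length, and they compute the Gaussian mean by the Kac--Rice formula. They then obtain the uniform integrability of the local lengths from an arithmetic small ball estimate, proved by the method of Hal\'asz. Later works on related models also go from a local limit to a global one through uniform integrability. We refer to \cite{AP,Gass} for almost sure asymptotics, to \cite{KSW} for band-limited functions on manifolds, and to \cite{AMPP} for symmetric heavy-tailed coefficients. In \cite{AP,AMPP}, the required control comes from bounds on logarithmic moments. The purpose of this article is to show that the theorem of \cite{APP} can be reached without any of these steps.

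\medskip

Let us fix the notation. Throughout, $(a_{k,l})_{k,l\ge1}$ are i.i.d.\ real random variables with $\E[a_{1,1}]=0$ and $\E[a_{1,1}^2]=1$, and
\[
f_n(x,y):=\sum_{1\le k,l\le n}a_{k,l}\cos(kx)\cos(ly).
\]
We write $Z(f)$ for the zero set of a function $f$, and $\ell_K(f):=\mathcal H^1(Z(f)\cap K)$ for its one-dimensional Hausdorff measure inside $K$. If the coefficients have an atom at zero, then $f_n\equiv0$ with a positive, exponentially small probability. This event has to be discarded for the mean length to be finite, so we agree that $Z(f):=\emptyset$ when $f\equiv0$. Lebesgue measure is denoted by $|\cdot|$, and $\sin_c(x):=\sin(x)/x$, with $\sin_c(0):=1$. The following statement is the main theorem of \cite{APP}, together with its extension to other domains than the square.

\begin{thm}[Global universality]\label{thm.global}
For every bounded Borel set $K\subset\R^2$ with $|\partial K|=0$,
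\[
\lim_{n\to+\infty}\frac{\E[\ell_K(f_n)]}{n}=\frac{|K|}{2\sqrt3}.
\]
In particular, for $K=[0,\pi]^2$, the limit is $\pi^2/(2\sqrt3)$.
\end{thm}

In \cite{APP}, this is deduced from a microscopic result on $F_n(x,y):=n^{-1}f_n(x/n,y/n)$. We make no use of that result. As it has its own interest, we recover it separately at the end of the article.

\begin{thm}[Local universality]\label{thm.local}
For every compact set $K\subset\R^2$ with $|\partial K|=0$, the length $\ell_K(F_n)$ converges in distribution to $\ell_K(F_\infty)$, where $F_\infty$ is the centered analytic Gaussian field with covariance
\[
\tfrac14\big(\sin_c(x-x')+\sin_c(x+x')\big)\big(\sin_c(y-y')+\sin_c(y+y')\big).
\]
\end{thm}

\begin{rem}
The condition on $\partial K$ in Theorem \ref{thm.local} is not written in the arXiv version of \cite{APP}, but it cannot be omitted. For coefficients $\pm1$, all the possible sets $Z(F_n)$, $n\ge1$, form a countable family of null sets. Some compact $K$ of positive area avoids them all, whereas $\E[\ell_K(F_\infty)]>0$ by the Kac--Rice formula.
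\end{rem}

The earlier argument closest to ours is that of Flasche \cite{Fla} for univariate polynomials, which builds on \cite{EO,IM}. We borrow from it the comparison of zeros with changes of sign over windows of microscopic length $\delta$, the two-point central limit theorem, and the use of Rolle's theorem leading to an error $\delta^{4/3}$. In that argument, a window containing $m$ zeros is counted $m$ times, and $m$ may be of order $n$. One thus has to estimate probabilities that the central limit theorem does not see. Our point is that the $m$ zeros can instead be spread over a set of length $m\delta$, on which the function is still small. Each point is then counted only once, and it is enough to bound a single probability, with $\delta$ fixed as $n$ goes to infinity. The spreading is done by the classical recursion of the single server queue \cite{Lin}, a relative of the rising sun lemma of F.~Riesz. We have not seen it used for this purpose.

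\medskip

To pass to two variables, we use the formula of Buffon and Crofton, as Coutin and Peralta \cite{CP} do for the local problem. It was set aside in \cite{APP}, partly because $f_n$ is not periodic along lines of irrational slope. This obstacle disappears once one notes that the mean number of crossings is a seminorm in the direction, so that rational slopes suffice. Finally, the idea of observing $f_n$ from a uniform random point goes back to Salem and Zygmund \cite{SZ}, and was applied to nodal sets in \cite{AP,Gass,AMPP}.

\medskip

The article is organized as follows. Section \ref{sec.global} contains the whole proof of Theorem \ref{thm.global}. The central limit theorem is given in Subsection \ref{sec.clt}, the reduction to lines in Subsection \ref{sec.geo} and the queueing inequality in Subsection \ref{sec.cluster}. They are assembled in Subsection \ref{sec.end}. Section \ref{sec.local} is a complement, in which we prove Theorem \ref{thm.local}.

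\section{Global universality}\label{sec.global}

We regard $f_n$ as a function on $\T^2:=(\R/2\pi\mathbb Z)^2$. Let $X$ be uniform on $\T^2$ and independent of the coefficients; from now on, $\P$ and $\E$ also average over $X$. For a unit vector $u=(u_1,u_2)\in\mathbb S^1$, we set
\[
g_n(t):=\frac1n\,f_n\Big(X+\frac{t}{n}\,u\Big),\qquad t\in\R.
\]
This process is stationary, because the law of $X$ is invariant under translations. Given $X$, the derivative $g_n^{(m)}(t)$ is a combination of the $n^2$ orthonormal variables $a_{k,l}$, with weights bounded by $(|u_1|+|u_2|)^m/n$. Hence, $\|\cdot\|_2$ being the norm of $L^2(\P)$,
\begin{equation}\label{eq.deriv}
\|g_n^{(m)}(t)\|_2\le2^m,\qquad m\ge0,\quad t\in\R.
\end{equation}
In this section, $\delta$ is a parameter in $(0,1/10]$. It is always sent to zero after $n$ has gone to infinity.

\subsection{A limit Gaussian vector}\label{sec.clt}

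\begin{lem}\label{lem.clt}
Conditionally on $X=(x,y)$ with $x,y\notin\pi\mathbb Z$, and hence also unconditionally, $(g_n(0),g_n(-\delta))$ converges in distribution to a centered Gaussian vector $(G,G')$ with variances $1/4$ and correlation $\rho:=\sin_c(\delta u_1)\sin_c(\delta u_2)$. Moreover, as $\delta$ goes to zero,
\[
p_\delta:=\P(GG'<0)\sim\frac{\delta}{\pi\sqrt3}.
\]
\end{lem}

\begin{proof}
Each conditional covariance is a product of two factors, one for each coordinate, of the form
\[
\frac1n\sum_{k=1}^n\cos\Big(kx+\frac{ks}n\Big)\cos\Big(kx+\frac{ks'}n\Big)
=\frac1{2n}\sum_{k=1}^n\cos\frac{k(s-s')}n+\frac1{2n}\sum_{k=1}^n\cos\Big(k\Big(2x+\frac{s+s'}n\Big)\Big).
\]
On the right, the first term is a Riemann sum with limit $\frac12\sin_c(s-s')$. The second is $O(1/n)$, as it comes from a geometric sum whose ratio tends to $e^{2ix}\ne1$. The weights of the $a_{k,l}$ are bounded by $1/n$, so Lindeberg's condition follows from $\E[a_{1,1}^2\mathbf 1_{|a_{1,1}|>\varepsilon n}]\to0$. This proves the convergence.

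The variables $2G$ and $2G'$ are distributed as the projections of a standard planar Gaussian vector on two unit vectors making an angle $\arccos\rho$. Rotational invariance gives Sheppard's formula $p_\delta=\arccos(\rho)/\pi$, and $\rho=1-\delta^2/6+O(\delta^4)$.
\end{proof}

\subsection{Geometric considerations}\label{sec.geo}

Let $f$ be real analytic on $M=\T^2$ or $M=\R^2$. For a Borel set $K\subset M$ and $v\in\R^2$, we count the crossings of the nodal set with a needle $v$ by setting
\[
w_K(f,v):=\int_M\#\{t\in[0,1):z+tv\in Z(f)\cap K\}\,dz.
\]
The next lemma is the classical formula of Buffon and Crofton. We include the proof to make clear that singular points of the nodal set are allowed.

\begin{lem}\label{lem.buffon}
The map $v\mapsto w_K(f,v)$ is subadditive and absolutely homogeneous, and
\[
\ell_K(f)=\frac14\int_{\mathbb S^1}w_K(f,u)\,du.
\]
\end{lem}

\begin{proof}
We may assume $f\not\equiv0$. Each zero then has finite order, so it lies on one of the smooth curves $\{\partial^\alpha f=0,\ \nabla\partial^\alpha f\ne0\}$, where $\alpha$ is a multi-index. Thus $Z(f)\cap K$ is a countable disjoint union of sets $\gamma(E)$, with $\gamma$ an injective smooth arc of unit speed and $E$ a Borel set. Let $\nu$ be the unit normal to these arcs. The area formula \cite[Theorem 3.2.3]{Fed} states that $\int\#(A\cap\Phi^{-1}(z))\,dz=\int_A|\det D\Phi|$ for a smooth map $\Phi$ and a Borel set $A$. Applying it to $\Phi(s,t)=\gamma(s)-tv$ and $A=E\times[0,1)$, and summing over the arcs, we get
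\[
w_K(f,v)=\int_{Z(f)\cap K}|\nu\cdot v|\,d\mathcal H^1.
\]
All the assertions follow, since $\int_{\mathbb S^1}|\nu\cdot u|\,du=4$.
\end{proof}

For $K\subset\T^2$, let $\sigma_n(K,v):=\E[w_K(f_n,v)]/(4\pi^2n)$. By homogeneity and translation invariance, for every $u\in\mathbb S^1$ and every interval $I=[a,b)$,
\begin{equation}\label{eq.needle}
\E\Big[\#\Big\{t\in I:X+\frac tn u\in Z(f_n)\cap K\Big\}\Big]=|I|\,\sigma_n(K,u).
\end{equation}
Moreover, Lemma \ref{lem.buffon} gives
\begin{equation}\label{eq.crofton}
\frac{\E[\ell_K(f_n)]}n=\pi^2\int_{\mathbb S^1}\sigma_n(K,u)\,du.
\end{equation}

\subsection{Control of clusters}\label{sec.cluster}

With a smooth function $g:\R\to\R$ we associate two sets, which record its changes of sign and its clusters of zeros:
\begin{align*}
\mathcal S(g)&:=\{t: g(t-\delta)g(t)<0\},\\
\mathcal C(g)&:=\{t:\text{for some $m\ge2$, $g$ has at least $m$ zeros in $[t-m\delta,t]$}\}.
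\end{align*}
In the definition of $\mathcal C(g)$, zeros are counted with multiplicity. The following deterministic inequality is the heart of the proof. Note that its right hand side only involves measures of sets, however large the clusters may be.

\begin{lem}\label{lem.queue}
If $g$ has $N$ distinct zeros in $[0,L)$ and $\delta N\le L$, then
\[
\delta N\le\big|\mathcal S(g)\cap[0,L+\delta]\big|+\big|\mathcal C(g)\cap[0,2L]\big|.
\]
\end{lem}

\begin{proof}
Think of the zeros $z_1<\dots<z_N$ as the arrival times of customers, served one after the other during a time $\delta$ each. The $j$-th service starts at
\[
s_j:=\max_{1\le i\le j}\big(z_i+(j-i)\delta\big).
\]
Since $s_{j+1}\ge s_j+\delta$, the $N$ intervals $(s_j,s_j+\delta)$ are disjoint. They lie in $[0,L+\delta N]\subset[0,2L]$, so it suffices to show that each of their points belongs to $\mathcal C(g)$ or to $\mathcal S(g)\cap[0,L+\delta]$.

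Let $t\in(s_j,s_j+\delta)$, let $i$ achieve the above maximum, and set $m:=j-i+1$. Then
\[
t-m\delta<z_i\le z_j<t.
\]
If $m\ge2$, the zeros $z_i,\dots,z_j$ show that $t\in\mathcal C(g)$. If $m=1$, then $z_j\in(t-\delta,t)$ and $t<L+\delta$. In that case, either $t\in\mathcal C(g)$, or $z_j$ is simple and is the only zero in $[t-2\delta,t]$, which gives $t\in\mathcal S(g)$.
\end{proof}

It remains to see that $\mathcal C(g_n)$ has density $o(\delta)$. The reason is that $g_n$ is of order $\delta^2$ at most on this set.

\begin{lem}\label{lem.cluster}
There is an absolute constant $c$ such that
\[
\limsup_{n\to+\infty}\P\big(0\in\mathcal C(g_n)\big)\le c\,\delta^{4/3}.
\]
\end{lem}

\begin{proof}
If a smooth function $g$ has $j$ zeros, with multiplicity, in a segment $I$, the remainder formula of Lagrange--Hermite interpolation gives $\sup_I|g|\le|I|^j\sup_I|g^{(j)}|/j!$. Suppose that $g_n$ has at least $m\ge2$ zeros in $[-m\delta,0]$. We use this bound with $j=m-1$. As $g_n^{(m-1)}$ vanishes somewhere in the segment by Rolle's theorem, we obtain
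\[
|g_n(0)|\le R_m:=\frac{(m\delta)^{m-1}}{(m-1)!}\int_{-m\delta}^0|g_n^{(m)}(t)|\,dt.
\]
Therefore $0\in\mathcal C(g_n)$ implies $|g_n(0)|\le R:=\sum_{m\ge2}R_m$. By Minkowski's inequality, \eqref{eq.deriv} and $m^m\le e^m m!$,
\[
\|R\|_2\le\sum_{m\ge2}\frac{(2m\delta)^m}{(m-1)!}\le\sum_{m\ge2}m(2e\delta)^m\le c_0\delta^2,
\]
where $c_0$ is absolute because $2e\delta\le e/5<1$. Chebyshev's inequality now yields
\[
\P\big(0\in\mathcal C(g_n)\big)\le\P\big(|g_n(0)|\le\delta^{4/3}\big)+\P\big(R>\delta^{4/3}\big)
\le\P\big(|g_n(0)|\le\delta^{4/3}\big)+c_0^2\,\delta^{4/3}.
\]
By Lemma \ref{lem.clt}, the last probability tends to $\P(|G|\le\delta^{4/3})\le2\delta^{4/3}$.
\end{proof}

\subsection{End of the proof}\label{sec.end}

We prove an upper bound on the whole torus and a lower bound on each open set. Together, they give Theorem \ref{thm.global}.

\paragraph{Upper bound}
Write $\sigma_n(v):=\sigma_n(\T^2,v)$. Consider first a rational direction $u=(p,q)/r$, where $(p,q)\in\mathbb Z^2\setminus\{0\}$ and $r=\sqrt{p^2+q^2}$. Let $L:=2\pi nr$, and let $N$ be the number of $t\in[0,L)$ such that $X+tu/n\in Z(f_n)$. In the variable $2\pi t/L$, the function $g_n$ is a trigonometric polynomial of degree at most $n(|p|+|q|)\le2nr$. If $f_n\not\equiv0$, then $g_n(0)\neq0$ for almost every $X$, so that $N\le4nr\le L$. If $f_n\equiv0$, then $N=0$. Thus $\sigma_n(u)\le1$ by \eqref{eq.needle}, and the inequality of Lemma \ref{lem.queue} holds almost surely. Taking its expectation, we get by stationarity
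\[
\delta L\,\sigma_n(u)\le(L+\delta)\,\P\big(g_n(-\delta)g_n(0)<0\big)+2L\,\P\big(0\in\mathcal C(g_n)\big).
\]
Since $L$ goes to infinity with $n$, Lemmas \ref{lem.clt} and \ref{lem.cluster} give $\limsup_n\sigma_n(u)\le p_\delta/\delta+2c\,\delta^{1/3}$. Letting $\delta$ go to zero,
\begin{equation}\label{eq.direction}
\limsup_{n\to+\infty}\sigma_n(u)\le\frac1{\pi\sqrt3}.
\end{equation}
Now $\sigma_n$ is subadditive, absolutely homogeneous, and at most $1$ on the two coordinate vectors. Hence $\sigma_n(v)\le2\|v\|$ for all $v$, and $\sigma_n(u)\le\sigma_n(u')+2\|u-u'\|$. Rational directions being dense, \eqref{eq.direction} holds for all $u\in\mathbb S^1$. By \eqref{eq.crofton} and Fatou's lemma applied to $2-\sigma_n$,
\begin{equation}\label{eq.upper}
\limsup_{n\to+\infty}\frac{\E[\ell_{\T^2}(f_n)]}n\le\pi^2\cdot\frac{2\pi}{\pi\sqrt3}=\frac{|\T^2|}{2\sqrt3}.
\end{equation}

\paragraph{Lower bound}
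Let $U\subset\T^2$ be open and let $u\in\mathbb S^1$. A change of sign produces a zero, so \eqref{eq.needle} with $I=[-\delta,0)$ gives
\[
\delta\,\sigma_n(U,u)\ge\P\big(g_n(-\delta)g_n(0)<0,\ \mathrm{dist}(X,\T^2\setminus U)>\delta/n\big).
\]
By Lemma \ref{lem.clt} and dominated convergence in $X$, the right hand side tends to $p_\delta|U|/(4\pi^2)$. We divide by $\delta$, let $\delta$ go to zero and apply Fatou's lemma in \eqref{eq.crofton}. This yields
\begin{equation}\label{eq.lower}
\liminf_{n\to+\infty}\frac{\E[\ell_U(f_n)]}n\ge\pi^2\cdot\frac{2\pi}{\pi\sqrt3}\cdot\frac{|U|}{4\pi^2}=\frac{|U|}{2\sqrt3}.
\end{equation}

\paragraph{Synthesis}
After cutting $K$ into finitely many pieces by means of half-open period squares, we may assume that $K\subset\T^2$. Let $U$ and $V$ be the interiors of $K$ and of $\T^2\setminus K$. Then
\[
\E[\ell_U(f_n)]\le\E[\ell_K(f_n)]\le\E[\ell_{\T^2}(f_n)]-\E[\ell_V(f_n)].
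\]
As $|\partial K|=0$, we have $|U|=|K|=|\T^2|-|V|$, and Theorem \ref{thm.global} follows from \eqref{eq.upper} and \eqref{eq.lower}. \qed

\section{Local universality}\label{sec.local}

We finally prove Theorem \ref{thm.local}. Thanks to Lemma \ref{lem.buffon}, the univariate approach of \cite{IKM}, based on Hurwitz's theorem, can be applied needle by needle.

\paragraph{The limit field}
The functions $F_n$ are entire on $\mathbb C^2$, with $\E|F_n(z_1,z_2)|^2\le e^{2|z_1|+2|z_2|}$. By the mean value inequality and Montel's theorem, their laws are tight for locally uniform convergence. The computation of Lemma \ref{lem.clt} at $x=y=0$, where both sums are Riemann sums, identifies the limit as $F_\infty$. By Skorokhod's theorem, we may assume that $F_n\to F_\infty$ locally uniformly on $\mathbb C^2$, almost surely. The variance of $F_\infty$ is at least $1/16$ on $\R^2$, so $\P(|F_\infty(z)|\le\varepsilon)\le4\varepsilon$ for all $z\in\R^2$. In particular $F_\infty\not\equiv0$ almost surely.

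\paragraph{Convergence on a needle}
For $z\in\R^2$, $u\in\mathbb S^1$ and $n\le\infty$, set
\[
N_n(z,u):=\#\{t\in[0,1):z+tu\in Z(F_n)\cap K\}.
\]
For almost every $(z,u)$, the set $E:=\{0,1\}\cup\{t:z+tu\in\partial K\}$ is null. Fix such a pair and let $h(t):=F_\infty(z+tu)$. We argue as in Bulinskaya's lemma. For a bounded open set $O\subset\R$, the variable
\[
Y_O:=\liminf_{j\to+\infty}\,j\,\big|\{t\in O:|h(t)|\le1/j\}\big|
\]
satisfies $\E[Y_O]\le4|O|$ by Fatou's lemma, while any zero $t\in O$ of $h$ forces $Y_O\ge2/|h'(t)|\in(0,+\infty]$. So the real zeros of $h$ are almost surely simple. Taking sets $O\supset E$ with $|O|\to0$, we see that they almost surely avoid $E$. On this event, the convergence of $F_n$ and of its gradient gives $N_n(z,u)=N_\infty(z,u)$ for large $n$. By Fubini's theorem, almost surely, this holds for almost every $(z,u)$. We fix such a realization.

\paragraph{Integration over needles}
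The set $Z(F_\infty)$ has $\sigma$-finite length by the proof of Lemma \ref{lem.buffon}, so it contains at most countably many lines. If $u$ is parallel to none of them, the functions $N_n(\cdot,u)$, which are supported in a fixed compact set, are uniformly bounded for large $n$. Indeed, otherwise $N_{n_j}(z_j,u)\to\infty$ for some $n_j\to\infty$ and $z_j\to z$, and Hurwitz's theorem forces $F_\infty(z+tu)=0$ for all $t$. By dominated convergence, $w_K(F_n,u)\to w_K(F_\infty,u)<\infty$ for almost every $u$. Using two independent such directions and subadditivity, we see that the functions $w_K(F_n,\cdot)$ are uniformly bounded on $\mathbb S^1$ for large $n$. Dominated convergence in Lemma \ref{lem.buffon} then gives $\ell_K(F_n)\to\ell_K(F_\infty)$. \qed

\end{document}
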